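\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Rz}{\mathcal{R}_0}
\newcommand{\Hb}{\overline{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\peld}{P_e^{(\mathrm{loc})}}
\newcommand{\peav}{P_e^{(\mathrm{av})}}

\begin{document}

\title{The Rate Region of Distributed Compression\\ with Strong Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compression scheme is strongly local if each source symbol can be recovered from a constant number of compressed bits, with an error probability that vanishes with the blocklength. For two separately encoded sources, Vatedka, Chandar and Tchamkerten proved that a ``confusable'' source cannot be compressed below its entropy in this way, and they left the rate region of all other sources open. We determine the region for every pair of sources over finite alphabets: it equals the zero-error rate region. Outside this region, a nonadaptive decoder that reads $d$ bits errs with probability at least $2^{-O(d)}$ at every blocklength. This order is optimal inside the Slepian-Wolf region. With uncompressed side information, the threshold is the complementary graph entropy. Adaptive probing does not enlarge the region, but we show that it can beat the exponential bound. The main tool is a removal lemma with polynomial bounds for product distributions without full support.
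\end{abstract}

\section{Introduction}

Large datasets are often stored in compressed form and consulted a few symbols at a time. It is then useful to recover a symbol without reading much of the compressed data. For a single memoryless source this costs nothing in rate. At any rate above the entropy, there are codes whose decoder reads a constant number $d$ of bits per requested symbol and whose error probability vanishes as the blocklength $n$ grows~\cite{MCW,TBW}. This property is called \emph{strong locality}.

Vatedka, Chandar and Tchamkerten~\cite{VCT} studied strong locality when two correlated sources $X^n$ and $Y^n$ are encoded separately, at rates $R_1$ and $R_2$. Their main theorem concerns sources in which \emph{any} two letters of $X$ can occur with a common letter of $Y$. For these confusable sources, $R_1<H(X)$ forces an error probability of at least $2^{-O(d)}$. For all other sources they showed that some rate below $H(X)$ is achievable, and they asked for the exact rate region.

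In this paper we answer that question. The rates achievable with strong locality are, up to the boundary, those achievable with \emph{zero} error by variable-length codes with no locality constraint. Moreover, the bound $2^{-O(d)}$ holds at every rate pair outside the zero-error region, with no hypothesis on the source. The theorem of~\cite{VCT} is the case where the confusability graph of $X$ is complete.

The converse is the substantial part. A local decoder only has to succeed on most inputs, and each bit it reads may depend on an entire source sequence. A zero-error code must handle every pair of sequences of positive probability, however atypical their joint behavior. We show that a local code with error probability well below $2^{-d}$, on the logarithmic scale, can be repaired into a zero-error code at a small cost in rate.

We also consider decoders that choose their probes adaptively. They have the same rate region, and for sources with full support they obey the same exponential bound. In general they do not: for an erasure source we obtain an error probability $2^{-\Omega(d^{1.63})}$ outside the zero-error region.

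\subsection{Literature on local and zero-error compression}

Locally decodable source codes were studied in~\cite{MHMP}. The strongly local codes of~\cite{MCW,TBW} rest on the bitvectors of Buhrman \emph{et al.}~\cite{BMRV}. Recent work on private random access~\cite{CTV} also concerns a single source.

The closest work after~\cite{VCT} is that of Yuan, Guo, Huang and Jin~\cite{YGHJ}, who treat the more general task of approximate computing. They give a single-letter inner bound for all sources, and prove by reverse hypercontractivity and a rounding argument that it is tight under full support. Our result shows that their inner bound is not tight in general.

Zero-error coding with side information goes back to Witsenhausen~\cite{Wit}. Alon and Orlitsky~\cite{AO} expressed the optimal variable-length rate as a limit of chromatic entropies. Koulgi, Tuncel, Regunathan and Rose~\cite{KTRR1} identified this limit with the complementary graph entropy of K\"orner and Longo~\cite{KL}, and studied the two-encoder region in~\cite{KTRR2}. See~\cite{CLR} for a recent account.

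Reverse hypercontractivity~\cite{MOS,Kam}, which drives the converses of~\cite{VCT,YGHJ}, says that two large sets in a product space are joined by many edges. This fails without full support. The natural substitute is a removal lemma: if there are few edges, then deleting few vertices destroys all of them. Building on~\cite{DFR}, Friedgut and Regev~\cite{FR} proved such a lemma for a single set in a power of a reversible Markov chain, with a tower-type bound. Fox and Lov\'asz~\cite{FL} obtained polynomial bounds for the arithmetic removal lemma over $\mathbb{F}_p^n$. We need a polynomial bound for two sets, and we prove one for a class of distributions that is dense enough for our purpose. The proof goes through an inequality between relative entropies of couplings, modeled on the entropic form of reverse hypercontractivity~\cite{Kam,LCCV}. Its auxiliary variable is of the kind used in Wyner's common information~\cite{Wyn}. The idea of comparing two copies of $X^n$ that share the same $Y^n$ is taken from~\cite{VCT}.

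\subsection{Paper organization}
Section~\ref{sec:prelim} sets up the problem and Section~\ref{sec:results} states the results. The converse is proved in Section~\ref{sec:converse}, using a removal lemma that is established in Section~\ref{sec:removal}. Sections~\ref{sec:ach} and~\ref{sec:adaptive} treat achievability and adaptive decoders. Section~\ref{sec:many} considers more than two sources, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries and Problem Statement}\label{sec:prelim}

\subsection{Distributed compression without locality}

The pairs $(X_i,Y_i)$ are i.i.d.\ with law $p$ on a finite set $\cX\times\cY$. Both marginals are positive, and $\cS$ denotes the support of $p$. Entropies are in bits. With vanishing block error probability, the achievable rates form the Slepian-Wolf region~\cite{SW}, given by $R_1\ge H(X|Y)$, $R_2\ge H(Y|X)$ and $R_1+R_2\ge H(X,Y)$.

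\begin{definition}[Zero-error region, see~\cite{KTRR2}]
A \emph{zero-error code} of length $b$ is a pair of maps $\phi$ on $\cX^b$ and $\psi$ on $\cY^b$ such that $(x,y)\mapsto(\phi(x),\psi(y))$ is injective on $\cS^b$. The region $\Rz$ is the closure of the set of pairs $(R_1,R_2)$ such that, for some zero-error code,
\[
bR_1\ge H(\phi(X^b))\quad\text{and}\quad bR_2\ge H(\psi(Y^b)).
\]
\end{definition}

Zero-error codes can be concatenated, so $\Rz$ is convex. It is also closed upward. Hence $(R_1,R_2)\in\Rz$ if and only if $\lambda R_1+(1-\lambda)R_2\ge\rho_\lambda(p)$ for all $\lambda\in[0,1]$, where
\begin{equation}\label{eq:rho}
\rho_\lambda(p)=\inf_{b,\phi,\psi}\frac1b\Big[\lambda H(\phi(X^b))+(1-\lambda)H(\psi(Y^b))\Big]
\end{equation}
and the infimum is over zero-error codes.

Two sequences $x,x'\in\cX^b$ are \emph{confusable} if $(x,y)\in\cS^b$ and $(x',y)\in\cS^b$ for some $y$. The \emph{confusability graph} $G_X$ joins the distinct confusable letters of $\cX$, and $G_Y$ is defined likewise. In a zero-error code, $\phi$ separates distinct confusable sequences. Conversely, any such $\phi$ forms a zero-error code with the identity map $\psi$. Thus $\rho_1(p)$ is the optimal zero-error rate with side information. By~\cite{AO,KTRR1} it equals the \emph{complementary graph entropy}:
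\[
\rho_1(p)=\Hb(G_X,p_X).
\]
The reader may take this identity as the definition of $\Hb$.

\subsection{Distributed compression with locality}

\subsubsection{Local decoder}
The encoders map $X^n$ and $Y^n$ to binary words $C_1$ and $C_2$ of fixed lengths at most $nR_1$ and $nR_2$. For each index $i$, a local decoder reads a fixed set $\cI_i$ of at most $d$ positions of $(C_1,C_2)$ and outputs $(\hat X_i,\hat Y_i)$. With $\delta_i=\Pr[(\hat X_i,\hat Y_i)\ne(X_i,Y_i)]$, let
\[
\peld=\max_i\delta_i,\qquad \peav=\frac1n\sum_{i=1}^n\delta_i\le\peld .
\]
In the \emph{side-information model}, the decoder reads at most $d$ fixed positions of $C_1$, sees all of $Y^n$, and estimates only $X_i$. Then $\delta_i=\Pr[\hat X_i\ne X_i]$.

An \emph{adaptive} decoder reads at most $d$ positions of $(C_1,C_2)$, each chosen in view of the bits already read. Decoders are nonadaptive unless stated otherwise.

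Our lower bounds apply to $\peav$. They therefore cover randomized codes as well, since randomness independent of the sources can be fixed to its best value.

\subsubsection{Strong locality}
A rate pair is \emph{achievable with strong locality} if there are codes with $d=O(1)$ and $\peld\to0$ as $n\to\infty$. We use the following known result.

\begin{theorem}[Single source, \cite{MCW,TBW}]\label{thm:single}
For an i.i.d.\ source $U$ over a finite alphabet, every rate $R>H(U)$ is achievable with strong locality.
\end{theorem}

We also recall from~\cite[Sec.~II]{VCT} that, in the interior of the Slepian-Wolf region, encoding blocks of length $\Theta(d)$ independently gives $\peld\le2^{-\Omega(d)}$.

\subsection{Statement of the problem}
Which rate pairs are achievable with strong locality, for an arbitrary source $p$? At the remaining rate pairs, how fast can the error probability decay with $d$?

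\section{Main results}\label{sec:results}

The first result is a converse that holds for all sources.

\begin{theorem}\label{thm:converse}
Let $p$ be any source.
\begin{enumerate}
\item[(a)] If $(R_1,R_2)\notin\Rz$, there is a constant $K=K(p,R_1,R_2)$ such that, for all $n,d\ge1$, every code of rates $(R_1,R_2)$ with a $d$-probe local decoder satisfies
\[
\peav\ge2^{-Kd}.
\]
\item[(b)] If $R_1<\Hb(G_X,p_X)$, the same bound holds in the side-information model, with $K=K(p,R_1)$.
\end{enumerate}
\end{theorem}

If $G_X$ is complete, then any two sequences are confusable and $\Hb(G_X,p_X)=H(X)$. Part (b) then gives \cite[Theorem~2]{VCT}. The matching achievability statement is a simple consequence of Theorem~\ref{thm:single}.

\begin{theorem}\label{thm:ach}
Every rate pair in the interior of $\Rz$ is achievable with strong locality. In the side-information model, so is every $R_1>\Hb(G_X,p_X)$.
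\end{theorem}

Together with the blockwise scheme recalled above, these theorems answer both questions.

\begin{corollary}\label{cor:main}
For every source, the closure of the set of rate pairs achievable with strong locality is $\Rz$. At any rate pair that lies outside $\Rz$ and in the interior of the Slepian-Wolf region, the smallest error probability attainable with $d$ probes is $2^{-\Theta(d)}$, for large $d$ and $n$ large enough in terms of $d$.
\end{corollary}

For example, let $X$ be uniform on $\mathbb{Z}_5$ and let $Y$ equal $X$ or $X+1$ with equal probability. Then $G_X$ is the pentagon and $H(X|Y)=1$. In the inner bound of~\cite{YGHJ}, the auxiliary variable of the first encoder confines $X$ to an independent set of $G_X$, so $R_1\ge\log_2(5/2)\approx1.32$ there. The true threshold is $\Hb=\frac12\log_25\approx1.16$, by Lov\'asz's theorem~\cite{Lov} (see~\cite{KTRR1}).

The description of $\Rz$ is multi-letter. When $G_X$ is perfect, $\Hb$ equals K\"orner's single-letter graph entropy~\cite{CKLMS}. When $G_X$ is vertex-transitive and $X$ is uniform, $\Hb$ is $\log_2|\cX|$ minus the zero-error capacity of $G_X$ (see~\cite{Mar,CLR}). By Corollary~\ref{cor:main}, a general formula for the strongly local region would therefore give the Shannon capacity of every vertex-transitive graph.

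The last result describes the effect of adaptivity.

\begin{theorem}\label{thm:adaptive}
Consider adaptive decoders with $d\ge1$ probes.
\begin{enumerate}
\item[(a)] If $(R_1,R_2)\notin\Rz$, then $\peav\ge2^{-K2^d}$, with $K$ as in Theorem~\ref{thm:converse}. Hence the strongly local region is still $\Rz$.
\item[(b)] If moreover $p$ has full support, then $\peav\ge2^{-K'd}$ for some $K'=K'(p,R_1,R_2)$.
\item[(c)] There are a source with $G_X$ complete and a pair $(R_1,R_2)\notin\Rz$ with the following property. For infinitely many $d$, there are codes of arbitrarily large blocklength with
\[
\peld\le2^{-(d/26)^{\log_36}}.
\]
\end{enumerate}
\end{theorem}

For confusable sources,~\cite{VCT} gave the doubly exponential bound of part (a). Part (b) improves it to the optimal order under full support. Since $\log_36>1.63$, part (c) shows that Theorem~\ref{thm:converse}(a) does not extend to adaptive decoders, even for confusable sources.

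\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

\subsection{Preliminaries}

We work with two kinds of distributions.

\begin{definition}\label{def:kinds}
Let $\pi$ be a distribution on a finite set $\cA\times\cB$, with positive marginals $\pi_A$ and $\pi_B$.
\begin{itemize}
\item $\pi$ is \emph{generic} if distinct subsets of its support have distinct probabilities.
\item $\pi$ is \emph{lazy} if $\cA=\cB$ and it has the form
\[
\pi(a,a')=\begin{cases}\gamma&\text{if }\{a,a'\}\text{ is an edge of }G,\\ \mu(a)-\gamma\deg(a)&\text{if }a=a',\\ 0&\text{otherwise.}\end{cases}
\]
Here $G$ is a simple graph on $\cA$, the distribution $\mu$ gives distinct probabilities to distinct subsets of $\cA$, and $\gamma>0$ satisfies $2\gamma\deg(a)<\mu(a)$ for all $a$.
\end{itemize}
\end{definition}

The following lemma takes the place of reverse hypercontractivity. It is proved in Section~\ref{sec:removal}.

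\begin{lemma}[Polynomial removal]\label{lem:removal}
If $\pi$ is generic or lazy, there is $\alpha\in(0,1]$ with the following property. For all $m$ and all $E\subseteq\cA^m$, $F\subseteq\cB^m$, there are $E_0\subseteq E$ and $F_0\subseteq F$ such that
\[
\pi_A^m(E_0)+\pi_B^m(F_0)\le\big(\pi^m(E\times F)\big)^\alpha
\quad\text{and}\quad
\pi^m\big((E\setminus E_0)\times(F\setminus F_0)\big)=0 .
\]
\end{lemma}

With it, a local code for a generic source can be turned into a zero-error code. This gives the next lemma.

\begin{lemma}\label{lem:convert}
Let $p$ be generic. There are $M>0$ and $\alpha\in(0,1]$, depending only on $p$, such that every code of length $m$ with a $d$-probe local decoder and $\peav=\delta$ satisfies
\[
\lambda H(C_1)+(1-\lambda)H(C_2)\ge m\Big[\rho_\lambda(p)-M\big(2^d\delta^\alpha\big)^{1/4}\Big]
\]
for all $\lambda\in[0,1]$. For $\lambda=1$ this also holds in the side-information model.
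\end{lemma}

To reach all sources we use a padding construction. Suppose that $p$ and $p'$ have support $\cS$ and that $p\ge(1-\varepsilon)p'$ pointwise, where $0<\varepsilon<1$. Write $p=(1-\varepsilon)p'+\varepsilon p''$. A sample $(X_j,Y_j)$ from $p$ can be generated along with a variable $Z_j$ as follows:
\begin{itemize}
\item with probability $1-\varepsilon$, draw $(X_j,Y_j)$ from $p'$ and set $Z_j=*$;
\item with probability $\varepsilon$, draw $(X_j,Y_j)$ from $p''$ and set $Z_j=(X_j,Y_j)$.
\end{itemize}
Given $Z^n=z$, the $m(z)$ starred positions are i.i.d.\ with law $p'$, and the other positions hold fixed elements of $\cS$. Any code for $p$ thus restricts to a code of length $m(z)$ for $p'$. The mean of $m(Z^n)$ is $(1-\varepsilon)n$.

\begin{lemma}\label{lem:pad}
If $p$ and $p'$ have the same support and $p\ge(1-\varepsilon)p'$, then $\rho_\lambda(p)\ge(1-\varepsilon)\rho_\lambda(p')$.
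\end{lemma}

Lemmas~\ref{lem:convert} and~\ref{lem:pad} are proved in Section~\ref{sec:lemmas23}.

\subsection{Proof of Theorem~\ref{thm:converse}}

Choose $\lambda\in[0,1]$ and $\theta>0$ with
\[
\lambda R_1+(1-\lambda)R_2=\rho_\lambda(p)-2\theta .
\]
In part (b), take $\lambda=1$. Choose $\varepsilon\in(0,1)$ so that $(1-\varepsilon)^2\rho_\lambda(p)\ge\rho_\lambda(p)-\theta$. The non-generic distributions on $\cS$ lie in finitely many hyperplanes, none of which contains the simplex. Hence there is a generic $p'$ with support $\cS$ such that $p\ge(1-\varepsilon)p'$ and $p'\ge(1-\varepsilon)p$. Let $M$ and $\alpha$ be the constants of Lemma~\ref{lem:convert} for $p'$.

Take a code for $p$ with $\peav=\delta$, and apply the padding construction. Given $Z^n=z$, we obtain a $d$-probe code for $p'$ of length $m(z)$. Let $\delta(z)$ be its average error probability, with $\delta(z)=0$ if $m(z)=0$. Then $\EE[m(Z^n)\delta(Z^n)]\le n\delta$, and H\"older's inequality gives
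\[
\EE\big[m(Z^n)\,\delta(Z^n)^{\alpha/4}\big]\le n\,\delta^{\alpha/4}.
\]
We apply Lemma~\ref{lem:convert} for each $z$ and average:
\begin{align*}
\lambda R_1+(1-\lambda)R_2
&\ge\frac1n\Big[\lambda H(C_1|Z^n)+(1-\lambda)H(C_2|Z^n)\Big]\\
&\ge(1-\varepsilon)\rho_\lambda(p')-M\big(2^d\delta^\alpha\big)^{1/4}\\
&\ge\rho_\lambda(p)-\theta-M\big(2^d\delta^\alpha\big)^{1/4}.
\end{align*}
The last step uses Lemma~\ref{lem:pad} with the roles of $p$ and $p'$ exchanged. Therefore
\[
\delta\ge(\theta/M)^{4/\alpha}\,2^{-d/\alpha},
\]
which is at least $2^{-Kd}$ for a suitable $K$ and all $d\ge1$.\hfill$\square$

\subsection{Proofs of Lemmas~\ref{lem:convert} and~\ref{lem:pad}}\label{sec:lemmas23}

\begin{proof}[Proof of Lemma~\ref{lem:convert}]
\emph{Step 1: a coupling.}
Let $\pi$ be the lazy distribution with $G=G_X$, $\mu=p_X$ and $\gamma=p_{\min}/(2|\cX|)$, where $p_{\min}$ is the least positive value of $p$. Since $p$ is generic, $p_X$ gives distinct probabilities to distinct subsets, as required. The support of $\pi^m$ is exactly the set of confusable pairs.

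There is a triple $(X,Y,\tilde X)$ such that $(X,Y)\sim p$, $(\tilde X,Y)\sim p$ and $(X,\tilde X)\sim\pi$. Indeed, for each edge $e=\{a,a'\}$ of $G_X$ choose $y_e$ with $(a,y_e),(a',y_e)\in\cS$. Give mass $\gamma$ to each of $(a,y_e,a')$ and $(a',y_e,a)$. Then give $(a,y,a)$ the mass
\[
p(a,y)-\gamma\,|\{e\ni a:y_e=y\}|\ge0 .
\]

\emph{Step 2: exceptional sets.}
For each index $i$ we construct $\cE_i\subseteq\cX^m$ and $\cF_i\subseteq\cY^m$ such that:
\begin{enumerate}
\item[(i)] if $x\notin\cE_i$, $y\notin\cF_i$ and $(x,y)\in\cS^m$, the decoder outputs $(x_i,y_i)$ on input $(x,y)$;
\item[(ii)] if $x,x'\notin\cE_i$ are confusable and have the same codeword, then $x_i=x'_i$;
\item[(iii)] if $y,y'\notin\cF_i$ are confusable and have the same codeword, then $y_i=y'_i$.
\end{enumerate}
Let $E_u$ be the set of $x$ for which the probed bits of $C_1$ equal $u$. Define $F_v$ likewise for $C_2$. There are at most $2^d$ pairs $(u,v)$.

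If the decoder outputs $(\hat a,\hat b)$ on reading $(u,v)$, consider the rectangles
\[
\{x\in E_u:x_i\ne\hat a\}\times F_v\quad\text{and}\quad E_u\times\{y\in F_v:y_i\ne\hat b\}.
\]
Together these rectangles cover the error event, and each has $p^m$-probability at most $\delta_i$. Apply Lemma~\ref{lem:removal} to each of them, and put the removed sets into $\cE_i$ and $\cF_i$. This ensures (i).

Next, for each $u$ and each $a\in\cX$, consider
\[
\{x\in E_u:x_i=a\}\times\{x\in E_u:x_i\ne a\}.
\]
Draw $m$ independent copies of the triple of Step 1. If $(X^m,\tilde X^m)$ lies in this rectangle, the decoder gives the same output on $(X^m,Y^m)$ and on $(\tilde X^m,Y^m)$, so it errs on one of them. The rectangle therefore has $\pi^m$-probability at most $2\delta_i$. Apply Lemma~\ref{lem:removal} and put both removed sets into $\cE_i$. This ensures (ii), and (iii) is obtained in the same way.

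Let $\alpha$ be the least of the three exponents used, and let $M_1=2(2+|\cX|+|\cY|)$. Then $p_X^m(\cE_i)+p_Y^m(\cF_i)\le M_12^d\delta_i^\alpha$. By concavity,
\begin{equation}\label{eq:beta}
\frac1m\sum_{i=1}^m\big[p_X^m(\cE_i)+p_Y^m(\cF_i)\big]\le\beta^2,\qquad\text{where }\beta=\big(M_12^d\delta^\alpha\big)^{1/2}.
\end{equation}

\emph{Step 3: the zero-error code.}
Assume first that $\beta\le1/8$. Call $x$ \emph{regular} if it belongs to at most $\beta m$ of the sets $\cE_i$. By~\eqref{eq:beta} and Markov's inequality, $X^m$ is irregular with probability at most $\beta$.

Let $\chi$ be a coloring of $\cX^m$ in which distinct sequences at Hamming distance at most $4\beta m$ get distinct colors. A greedy coloring uses at most $2^{mh(4\beta)}|\cX|^{4\beta m}$ colors, where $h$ is the binary entropy function. Define
\[
\phi(x)=\begin{cases}(0,C_1(x),\chi(x))&\text{if $x$ is regular,}\\ (1,x)&\text{otherwise.}\end{cases}
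\]
Define regular $y$ and $\psi(y)$ in the same way.

Suppose that $(x,y),(x',y')\in\cS^m$ satisfy $\phi(x)=\phi(x')$ and $\psi(y)=\psi(y')$. We show that the two pairs are equal.
\begin{itemize}
\item Suppose all four sequences are regular. The decoder gives the same outputs on both pairs. By (i), it is correct on both at all but $4\beta m$ indices. So $x,x'$ are within distance $4\beta m$ and have the same color, whence $x=x'$. Likewise $y=y'$.
\item Suppose $x$ is irregular. Then $x'=x$, so $y$ and $y'$ are confusable. If they are irregular, they are equal. If they are regular, (iii) puts them within distance $2\beta m$, and they are equal because they have the same color.
\item The case where $y$ is irregular follows in the same way from (ii).
\end{itemize}
Thus $(\phi,\psi)$ is a zero-error code. Using $h(t)\le2\sqrt t$, we get
\begin{align*}
H(\phi(X^m))&\le H(C_1)+h(\beta)+mh(4\beta)+5\beta m\log_2|\cX|\\
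&\le H(C_1)+m\sqrt\beta\,\big(6+5\log_2|\cX|\big),
\end{align*}
and the analogous bound for $\psi$. If $\beta>1/8$, the identity maps satisfy the same final bounds. The lemma now follows from~\eqref{eq:rho}.

In the side-information model, the argument for (ii) is unchanged, because $Y^m$ is common to the two inputs. We construct only (ii). It implies that $\phi$ separates distinct confusable sequences, and we take $\psi$ to be the identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pad}]
Let $(\phi,\psi)$ be a zero-error code of length $b$ for $p$. Given $Z^b=z$, it restricts to a zero-error code of length $m(z)$ for $p'$. Conditioning does not increase entropy, so
\[
\lambda H(\phi(X^b))+(1-\lambda)H(\psi(Y^b))\ge\EE[m(Z^b)]\,\rho_\lambda(p')=(1-\varepsilon)\,b\,\rho_\lambda(p').\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:removal}}\label{sec:removal}

\subsection{Preliminaries}

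In this section relative entropies are in nats. We say that $\pi$ is \emph{connected} if its support, viewed as a bipartite graph on $\cA\sqcup\cB$, is connected.

A distribution $q\ll\pi$ is \emph{minimal} for $\pi$ if it minimizes $D(q\|\pi)$ among the distributions with the same two marginals. By compactness and strict convexity, every $q\ll\pi$ shares its marginals with exactly one minimal distribution.

A \emph{splitting} of $\pi$ is a channel $\pi_{W|AB}$ with finite output alphabet such that $A$ and $B$ are conditionally independent given $W$ under $\pi\,\pi_{W|AB}$.

The first ingredient concerns a single letter.

\begin{lemma}\label{lem:single}
Let $\pi$ be connected, and generic or lazy. There are a splitting $\pi_{W|AB}$ and a constant $c\in(0,1]$ with the following property. For every minimal $q$ there is a channel $q_{W|AB}\ll\pi_{W|AB}$ such that
\begin{equation}\label{eq:gain}
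D(q_A\|\pi_A)+D(q_B\|\pi_B)-2D(q_W\|\pi_W)-2\kappa\ \ge\ c\,\big(D(q\|\pi)+\kappa\big),
\end{equation}
where $\kappa=D(q_{W|AB}\|\pi_{W|AB}\,|\,q)$.
\end{lemma}

The second ingredient turns~\eqref{eq:gain} into a bound that does not depend on the number of letters.

\begin{lemma}\label{lem:tensor}
Let $\Pi=\pi_1\otimes\dots\otimes\pi_m$, where each $\pi_j$ satisfies the conclusion of Lemma~\ref{lem:single} with the same $c$. View $\Pi$ as the joint law of the two variables $A^m$ and $B^m$. If $Q$ is minimal for $\Pi$, then
\[
D(Q\|\Pi)\le\frac2c\Big[D(Q_{A^m}\|\Pi_{A^m})+D(Q_{B^m}\|\Pi_{B^m})\Big].
\]
\end{lemma}

Both lemmas are proved in Section~\ref{sec:lemmas45}.

\subsection{Proof of Lemma~\ref{lem:removal}}

Conditioning a generic distribution on a connected component of its support gives a connected generic distribution. The same holds for lazy distributions, whose components are those of $G$. Let $c$ be the least of the constants of Lemma~\ref{lem:single} over the components of $\pi$, and put $\alpha=c/4$.

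First let $\Pi$ be a product of $m$ such components. Consider the bipartite graph between $E$ and $F$ whose edges are the pairs of positive $\Pi$-probability. Weight its vertices by $\Pi_{A^m}$ and $\Pi_{B^m}$, and let $\nu$ be the least weight of a vertex cover. We claim that
\begin{equation}\label{eq:cover}
\nu\le\Pi(E\times F)^\alpha .
\end{equation}

Assume $\nu>0$. By the max-flow min-cut theorem, there is a nonnegative function on the edges, of total mass $\nu$, whose sum at each vertex is at most the weight of that vertex. Dividing by $\nu$ gives a distribution $Q\ll\Pi$ with $Q_{A^m}\le\Pi_{A^m}/\nu$ and $Q_{B^m}\le\Pi_{B^m}/\nu$. Each marginal therefore has relative entropy at most $\ln(1/\nu)$.

Replace $Q$ by the minimal distribution with the same marginals. It is still concentrated on $E\times F$, so Lemma~\ref{lem:tensor} gives
\[
\ln\frac1{\Pi(E\times F)}\le D(Q\|\Pi)\le\frac4c\ln\frac1\nu .
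\]
This is~\eqref{eq:cover}.

For $\pi^m$ itself, condition on the sequence of components visited by the $m$ letters. This sequence is a function of $A^m$ alone, and also of $B^m$ alone. For each of its values, take a vertex cover satisfying~\eqref{eq:cover} under the conditional law, and let $E_0\sqcup F_0$ be the union of these covers. This union covers every edge. By the concavity of $t\mapsto t^\alpha$, its weight is at most $(\pi^m(E\times F))^\alpha$.\hfill$\square$

\subsection{Proofs of Lemmas~\ref{lem:single} and~\ref{lem:tensor}}\label{sec:lemmas45}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
For $q\ll\pi$, put $r=q_A/\pi_A$ and $s=q_B/\pi_B$, and write $D_A=D(q_A\|\pi_A)$ and $D_B=D(q_B\|\pi_B)$. On the support of $q$ let
\[
\xi(a,b)=\frac{r(a)-s(b)}{r(a)+s(b)},\qquad\text{and let}\qquad\Lambda(q)=\EE_q\big[\xi(A,B)^2\big].
\]
Since $|\xi|\le1$, the function $\Lambda$ is continuous in $q$. We build two splittings and then mix them.

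\emph{Step 1: the first splitting gains $\Lambda/4$.}
Let $W_0$ be $(0,A)$ or $(1,B)$, according to a fair coin. This is a splitting, because one of $A,B$ is constant given $W_0$. Under $q$ we bias the coin, and output $(0,A)$ with probability $\frac12(1-\xi(A,B)/4)$. Bounding relative entropy by the $\chi^2$-divergence shows that the cost $\kappa_0$ of this bias satisfies $\kappa_0\le\Lambda/16$.

Let $q_{W_0}$ and $q^\circ_{W_0}$ be the laws of the output under $q$ with the biased and the fair coin. The ratio $q^\circ_{W_0}/\pi_{W_0}$ equals $r(a)$ at $(0,a)$ and $s(b)$ at $(1,b)$. Also $D(q_{W_0}\|q^\circ_{W_0})\le\kappa_0$ by data processing. Hence
\begin{align*}
D(q_{W_0}\|\pi_{W_0})&\le\kappa_0+\EE_q\Big[\frac{1-\xi/4}2\ln r(A)+\frac{1+\xi/4}2\ln s(B)\Big]\\
&=\kappa_0+\frac{D_A+D_B}2-\frac18\,\EE_q\Big[\xi\ln\frac{1+\xi}{1-\xi}\Big]\\
&\le\kappa_0+\frac{D_A+D_B}2-\frac\Lambda4 .
\end{align*}
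The left side of~\eqref{eq:gain} for this channel, which we call $\Gamma_0(q)$, therefore satisfies
\begin{equation}\label{eq:G0}
\Gamma_0(q)\ge\Lambda/2-4\kappa_0\ge\Lambda/4 .
\end{equation}

\emph{Step 2: the second splitting gains where $\Lambda$ vanishes.}
The second splitting $W_1$ is used with the same channel under $q$ as under $\pi$. The left side of~\eqref{eq:gain} is then
\[
\Gamma_1(q)=D_A+D_B-2D(q_{W_1}\|\pi_{W_1}).
\]
This function is continuous, and $\Gamma_1(q)\ge-2D(q\|\pi)$ by data processing. We choose $W_1$ so that
\begin{equation}\label{eq:G1}
q\text{ minimal},\quad q\ne\pi,\quad\Lambda(q)=0\qquad\Longrightarrow\qquad\Gamma_1(q)>0 .
\end{equation}

Let $q$ be minimal with $\Lambda(q)=0$. For $t>0$ put $\cA_t=\{r=t\}$ and $\cB_t=\{s=t\}$. Since $r(A)=s(B)$ almost surely under $q$, we have $q_A(\cA_t)=q_B(\cB_t)$. That is,
\begin{equation}\label{eq:balance}
\pi_A(\cA_t)=\pi_B(\cB_t).
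\end{equation}

\emph{Generic case.} Choose $t>0$ with $\cA_t\ne\emptyset$. By~\eqref{eq:balance} and genericity, the edges of the support that meet $\cA_t$ are exactly those that meet $\cB_t$. Connectedness gives $\cA_t=\cA$ and $\cB_t=\cB$. Thus $t=1$, and $q=\pi$ by minimality. So~\eqref{eq:G1} is vacuous, and we may take $W_1=W_0$.

\emph{Lazy case.} Let $W_1$ be an edge $e$ of $G$ with probability $4\gamma$ for each $e$, or a singleton $\{a\}$ with probability $\mu(a)-2\gamma\deg(a)$. Given $W_1$, draw $A$ and $B$ independently and uniformly from $W_1$. Then $(A,B)\sim\pi$, so this defines a splitting.

By~\eqref{eq:balance} and the assumption on $\mu$, we have $\cA_t=\cB_t$ for all $t>0$. Hence $q_A=q_B$. The transpose of $q$ is then minimal with the same marginals, so $q$ is symmetric. Put $\ell=q/\pi$. For each edge $\{a,a'\}$ of $G$,
\[
\ell(a,a)\,\ell(a',a')=\ell(a,a')\,\ell(a',a).
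\]
Otherwise we could move a little mass from the two entries with the larger product to the other two, which would keep the marginals and decrease $D(q\|\pi)$. It follows that
\[
q(a,b)=\pi(a,b)f(a)f(b),\qquad\text{where }f(a)=\sqrt{\ell(a,a)} .
\]
If $q\ne\pi$, then $f$ is not constant.

Let $\bar f(w)$ be the average of $f$ over $w$, and let $g(a)=\EE_\pi[f(B)|A=a]$. Then $r=fg$ and $q_{W_1}/\pi_{W_1}=\bar f^2$. Therefore
\begin{equation}\label{eq:twoterms}
\frac{\Gamma_1(q)}2=2\,\EE_q\ln\frac{f(A)}{\bar f(W_1)}+\EE_q\ln\frac{g(A)}{f(A)} .
\end{equation}
For the second term we use $\ln t\ge1-1/t$ and $\EE_\pi[\bar f(W_1)^2]=1$:
\[
\EE_q\ln\frac{g(A)}{f(A)}\ge1-\EE_\pi[f(A)^2]=-\EE_\pi\big[\mathrm{Var}_\pi(f(A)|W_1)\big].
\]
The first term equals $2\,\EE_\pi[\bar f(W_1)f(A)\ln(f(A)/\bar f(W_1))]$. Values $w$ on which $f$ is constant contribute nothing to this term or to the variance. Any other $w$ is an edge on which $f$ takes the values $\bar f(w)(1\pm t)$ with $0<t\le1$. Its conditional contribution to the first term is
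\[
\bar f(w)^2\big[(1+t)\ln(1+t)+(1-t)\ln(1-t)\big]>\bar f(w)^2t^2=\mathrm{Var}_\pi(f(A)|W_1=w).
\]
Such an edge exists, because $G$ is connected and $f$ is not constant. So~\eqref{eq:twoterms} is positive, which proves~\eqref{eq:G1}.

\emph{Step 3: a neighborhood of $\pi$.}
Let $\sigma(q)=\max(\|r-1\|_\infty,\|s-1\|_\infty)$. We claim that there are $\tau,c_0>0$ such that
\begin{equation}\label{eq:local}
\Lambda(q)\ge c_0\,D(q\|\pi)\qquad\text{for all minimal $q$ with }\sigma(q)\le\tau .
\end{equation}
In this step, implied constants depend only on $\pi$.

Since $\pi$ is connected, any two signed measures on $\cA$ and $\cB$ with equal total mass are the marginals of a signed measure on the support of $\pi$. That measure can be chosen to depend linearly on them. Hence, for small $\sigma$, some distribution $q'\ll\pi$ has the marginals of $q$ and satisfies $\|q'-\pi\|_\infty=O(\sigma)$. Minimality gives
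\[
D(q\|\pi)\le D(q'\|\pi)=O(\sigma^2).
\]
By Pinsker's inequality, $q\ge\pi/2$ once $\sigma$ is small.

Let $\omega$ be the maximum of $|r(a)-s(b)|$ over the support of $\pi$. For small $\sigma$ we have $r+s\le4$, so $\Lambda(q)=\Omega(\omega^2)$. By connectedness, any two values of $r$ or $s$ differ by at most $(|\cA|+|\cB|)\,\omega$. Since $1$ is an average of the values of $r$, we get $\sigma\le(|\cA|+|\cB|)\,\omega$. This proves~\eqref{eq:local}.

\emph{Step 4: mixing.}
Let $W$ report $W_1$ with probability $\eta\le1/2$ and $W_0$ otherwise, together with an indication of which was chosen. This is a splitting. Under $q$ we use the biased coin of Step 1 within $W_0$. Then $\kappa\le\Lambda/16$. By~\eqref{eq:G0}, the left side of~\eqref{eq:gain} is
\[
\Gamma=(1-\eta)\Gamma_0+\eta\Gamma_1\ge\Lambda/8+\eta\Gamma_1 .
\]

Suppose that $q$ is minimal, $\sigma(q)\le\tau$ and $\eta\le c_0/32$. Then~\eqref{eq:local} gives $\Gamma\ge\Lambda/8-2\eta D(q\|\pi)\ge\Lambda/16$. It also gives $D(q\|\pi)+\kappa\le(1/c_0+1/16)\Lambda$. So~\eqref{eq:gain} holds for these $q$.

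It remains to treat the set $\cK$ of minimal $q$ with $\sigma(q)\ge\tau$. This set is compact. To see this, let minimal distributions $q_j$ converge to $q$, and let $q'\ll\pi$ have the marginals of $q$. For large $j$, the function $q_j+(q'-q)/2$ is a distribution with the marginals of $q_j$. Using the minimality of $q_j$ and passing to the limit, we get
\[
D(q\|\pi)\le D\big(\tfrac12(q+q')\,\big\|\,\pi\big)\le\tfrac12D(q\|\pi)+\tfrac12D(q'\|\pi).
\]
So $q$ is minimal.

By~\eqref{eq:G1}, $\Lambda$ is bounded away from zero on the compact set $\cK\cap\{\Gamma_1\le0\}$. Since $\Gamma_1$ is bounded, for small $\eta>0$ the continuous function $\Lambda/8+\eta\Gamma_1$ is positive on all of $\cK$. It is thus bounded away from zero there. As $D(q\|\pi)+\kappa$ is bounded, \eqref{eq:gain} holds on $\cK$ for a small enough $c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tensor}]
We use induction on $m$, the case $m=0$ being trivial. Write $A^m=(U,A)$ and $B^m=(V,B)$, where $(A,B)$ is the last letter. Put $\pi=\pi_m$.

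For each $(u,v)$ of positive probability, the conditional law $Q_{AB|u,v}$ is minimal for $\pi$. Otherwise we could replace it by a better one without changing the laws of $(U,A)$ and $(V,B)$.

Extend $\Pi$ to a further variable $W$ by the splitting $\pi_{W|AB}$. Under $\Pi$, the pair $(U,V)$ is then independent of $(A,B,W)$. Extend $Q$ by using, for each $(u,v)$, the channel that Lemma~\ref{lem:single} provides for $Q_{AB|u,v}$.

For tuples $S,T$ of these five variables, write
\[
D(S|T)=\EE_Q\ln\frac{Q(S|T)}{\Pi(S|T)},
\]
and write $D(S)$ when $T$ is empty. These quantities are nonnegative and obey the chain rule. In addition,
\begin{equation}\label{eq:mono}
D(S|T)\le D(S|T,T')\qquad\text{whenever }\Pi(S|T,T')=\Pi(S|T),
\end{equation}
since the difference is then a conditional mutual information.

Put $\kappa=D(W|U,V,A,B)$ and $\Delta=D(A,B,W|U,V)$. Averaging~\eqref{eq:gain} over $(U,V)$ gives
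\begin{equation}\label{eq:avg}
D(A|U,V)+D(B|U,V)-2D(W|U,V)-2\kappa\ge c\Delta .
\end{equation}
We now compare $Q$ with two competitors that have the same laws of $(U,A)$ and $(V,B)$. For each competitor we use the minimality of $Q$, together with the fact that discarding $W$ does not increase relative entropy.

\emph{First competitor.}
Take $Q_{UVBW}\,Q_{A|UW}$. Since $\Pi(A|U,V,B,W)=\pi(A|W)$, minimality gives
\[
D(U,V,A,B)\le D(U,V,B,W)+D(A|U,W).
\]
The chain rule gives
\[
D(U,V,A,B)+\kappa=D(U,V,B,W)+D(A|U,V,B,W).
\]
Combining these with~\eqref{eq:mono}, we obtain
\begin{equation}\label{eq:first}
D(A|U,V,W)\le D(A|U,V,B,W)\le D(A|U,W)+\kappa .
\end{equation}
Next, the chain rule, \eqref{eq:first} and~\eqref{eq:mono} give
\begin{align*}
D(A|U)-D(W|U)&=D(A|U,W)-D(W|U,A)\\
&\ge D(A|U,V,W)-\kappa-D(W|U,V,A)\\
&=D(A|U,V)-D(W|U,V)-\kappa .
\end{align*}
Moreover,
\[
D(U|W)\le D(U,W)=D(U,A)-\big[D(A|U)-D(W|U)\big].
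\]
The same bounds hold with $(U,A)$ and $(V,B)$ exchanged. Adding them and using~\eqref{eq:avg}, we find
\begin{equation}\label{eq:drop}
D(U|W)+D(V|W)\le D(U,A)+D(V,B)-c\Delta .
\end{equation}

\emph{Second competitor.}
For each $w$, let $Q'_{UV|w}$ be the distribution that is minimal for $\Pi_{UV}$ and has the marginals of $Q_{UV|w}$. Take
\[
Q_W\,Q'_{UV|W}\,Q_{A|UW}\,Q_{B|VW}.
\]
We have $\pi_{AB|W}=\pi_{A|W}\pi_{B|W}$. Minimality, and the induction hypothesis applied to each $Q'_{UV|w}$, therefore give
\[
D(U,V,A,B)\le D(W)+\frac2c\big[D(U|W)+D(V|W)\big]+D(A|U,W)+D(B|V,W).
\]
By~\eqref{eq:mono} and the chain rule,
\[
D(W)+D(A|U,W)\le D(A,W|U)\le\Delta,\qquad D(B|V,W)\le D(B,W|V)\le\Delta .
\]
With~\eqref{eq:drop}, this yields
\[
D(U,V,A,B)\le\frac2c\big[D(U,A)+D(V,B)-c\Delta\big]+2\Delta=\frac2c\big[D(U,A)+D(V,B)\big],
\]
which completes the induction.
\end{proof}

\section{Proof of Theorem~\ref{thm:ach}}\label{sec:ach}

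If $(R_1,R_2)$ is interior to $\Rz$, there is a zero-error code $(\phi,\psi)$ of some length $b$ with $H(\phi(X^b))<bR_1$ and $H(\psi(Y^b))<bR_2$. Cut the sources into blocks of length $b$, and store the fewer than $b$ leftover symbols uncompressed. The values of $\phi$ on the blocks form an i.i.d.\ source over a finite alphabet, and so do the values of $\psi$. Compress each of these sources using Theorem~\ref{thm:single}.

To recover $(X_i,Y_i)$, the decoder retrieves the two values for the block containing $i$. This takes $O(1)$ probes and fails with vanishing probability. The two values determine the block. In the side-information model, only $\phi$ is stored, and $\psi$ is the identity.\hfill$\square$

\section{Proof of Theorem~\ref{thm:adaptive}}\label{sec:adaptive}

\subsubsection*{Part (a)}
A decision tree of depth $d$ involves fewer than $2^d$ positions. A nonadaptive decoder can read all of them, so Theorem~\ref{thm:converse} applies with $2^d$ in place of $d$.

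\subsubsection*{Part (b)}
The padding construction preserves both the support and the number of adaptive probes. It therefore suffices to prove Lemma~\ref{lem:convert} for adaptive decoders when $\cS=\cX\times\cY$.

The decision tree for index $i$ has at most $2^d$ leaves, and the inputs that reach a given leaf form a rectangle. Using these rectangles in place of $E_u\times F_v$, we obtain property (i) and the bound~\eqref{eq:beta} as before.

Properties (ii) and (iii) served only to show that two confusable regular sequences with the same codeword are within distance $4\beta m$. Under full support this follows from (i). Indeed, when $\beta\le1/8$ there is a regular $y$. If $x$ and $x'$ are regular and have the same codeword, then $(x,y)$ and $(x',y)$ both lie in $\cS^m$. By (i), $x$ and $x'$ differ in at most $3\beta m$ positions. The same argument applies with the sources exchanged, and the rest of the proof is unchanged.

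\subsubsection*{Part (c)}
Let $X$ be a uniform bit. Let $Y$ be an erasure symbol with probability $1/200$, independently of $X$, and let $Y=X$ otherwise. Then $G_X$ is complete and $\Hb(G_X,p_X)=1$, so $(3/4,3)\notin\Rz$.

Fix $\ell\ge1$ and put $L=6^\ell$. Take a bipartite graph of girth greater than $2L$, with $n$ \emph{indices} of degree $3$ and $3n/4$ \emph{checks} of degree $4$. Such graphs exist~\cite{FLSUW}, and disjoint unions make $n$ arbitrarily large.

\emph{Encoders.}
The first encoder stores, for each check, the parity of its four bits of $X^n$. Its rate is $3/4$.

Link two erased indices if they share a check, and call the resulting connected components \emph{clusters}. A cluster with $N<L$ indices forms a tree with its adjacent checks, by the girth condition. Deleting an index $v$ from this tree leaves three branches, one for each check of $v$. Let $v$ \emph{point} to a check whose branch has the fewest indices, and let $w(v)\le(N-1)/3$ be that number. Indices in larger clusters point to an arbitrary one of their checks.

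The second encoder stores a $3$-bit label for each index. The label gives the value of the bit if it is not erased, and the pointer otherwise. Its rate is $3$.

\emph{Decoder.}
The decoder reads the label of $i$, which reveals $Y_i$. To recover an erased bit, it follows the pointer and reads the parity of that check and the labels of its three other indices. This takes $10$ probes. It then recovers the erased bits among those three, which we call the \emph{children}, recursively. It gives up if it would need more than $d=26\cdot3^\ell$ probes.

\emph{Number of probes.}
Suppose that $i$ lies in a cluster of size $N<L$. Let $v'$ be a child of $v$. The branch of $v'$ that contains $v$ has at least $N-w(v)>N/3$ indices, so $v'$ does not point back toward $v$. The other two branches of $v'$ lie inside the branch chosen by $v$, and they are disjoint for different children. Hence the values $w(v')$ of the children sum to at most $w(v)/2$. Also, $v$ has at most $\min(3,w(v))$ children.

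It follows that the values of $w$ at depth $j$ of the recursion sum to at most $2^{-j}L/3$. Depth $j$ thus contains at most $\min(3^j,2^{-j}L)$ erased indices. Their total number is at most
\[
\sum_{j\le\ell}3^j+\sum_{j>\ell}2^{-j}6^\ell\le\tfrac52\cdot3^\ell .
\]
The decoder therefore succeeds after at most $3+25\cdot3^\ell\le d$ probes.

\emph{Error probability.}
An error requires a linked set of $L$ erased indices containing $i$. Each index shares a check with at most $9$ others, and such a set is the trace of a walk of length $2(L-1)$ from $i$. So there are at most $81^L$ candidate sets, and
\[
\peld\le(81/200)^L\le2^{-6^\ell}=2^{-(d/26)^{\log_36}}.
\]
This completes the proof.\hfill$\square$

\section{Extension to $k>2$ sources}\label{sec:many}

Consider $k$ separately encoded sources $X_1,\dots,X_k$. Zero-error codes, the zero-error region and local decoders are defined as before. Let $G_1$ be the confusability graph of $X_1$ with respect to $Y=(X_2,\dots,X_k)$.

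\begin{theorem}\label{thm:many}
The following hold for every $k$-source distribution.
\begin{enumerate}
\item[(a)] Every rate tuple in the interior of the zero-error region is achievable with strong locality.
\item[(b)] Split the sources into two nonempty groups. If the two sums of rates lie outside the region $\Rz$ of the resulting pair of sources, then $\peav\ge2^{-Kd}$ for a constant $K$ independent of $n$ and $d$.
\item[(c)] The infimum of $R_1$ over the tuples achievable with strong locality is $\Hb(G_1,p_{X_1})$. Below this value, $\peav\ge2^{-Kd}$ even if the decoder sees all other sources uncompressed.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of (a) is that of Theorem~\ref{thm:ach}. For (b), regard the encoders of each group as a single encoder and apply Theorem~\ref{thm:converse}(a). The lower bound in (c) is Theorem~\ref{thm:converse}(b). The upper bound follows from (a), using a map that separates confusable sequences for $X_1$ and identity maps for the other sources.
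\end{proof}

Part (c) contains the $k$-source converse of~\cite{VCT} as the case where $G_1$ is complete. It does not determine the whole region when $k>2$.

\section{Concluding Remarks}\label{sec:conclusion}

For two sources, a constant number of probes with vanishing error demands the same rates as zero-error coding. At all other rates in the interior of the Slepian-Wolf region, encoding short blocks independently is order-optimal among schemes with nonadaptive decoders.

Three questions remain open. First, we do not know whether the strongly local region equals the zero-error region for $k>2$ sources. Our method would need a removal lemma for $k$ sets. Second, for adaptive decoders and general supports, Theorem~\ref{thm:adaptive} leaves a gap between the exponents $d^{\log_36}$ and $2^d$. Third, we proved Lemma~\ref{lem:removal} only for generic and lazy distributions. Padding makes this sufficient for the coding problem, but we do not know whether polynomial removal holds for every distribution.

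\end{document}
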